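\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the small mutation limit for phenotypically structured populations in time-periodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the periodic solution of a parabolic Lotka--Volterra equation which models selection and mutation in a periodically varying environment. Figueroa Iglesias and Mirrahimi proved that, for vanishing mutations, this solution concentrates at the trait with the best average growth rate, with an oscillating mass, and that its Hopf--Cole transform tends to the unique solution of a constrained Hamilton--Jacobi equation. We give a short and self-contained proof of their theorem. Both the compactness and the limit equation are read off from Duhamel's formula, with no estimate on derivatives and no corrector. As a by-product, the growth rate need only be bounded, measurable in time and continuous in the trait.
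\end{abstract}

\section{Introduction}

\subsection{Model and motivations}

This note deals with a population whose environment repeats itself with period $T$, as happens with the seasons or under a cyclic drug treatment. Which trait prevails when mutations are small, and how are the other traits distributed? We consider these questions for the problem
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_t n_\e-\e^2\Delta n_\e=n_\e\,[a(t,x)-\rho_\e(t)],\qquad (t,x)\in\R\times\R^d,\\[1mm]
\rho_\e(t)=\displaystyle\int_{\R^d}n_\e(t,x)\,dx,\\[3mm]
n_\e(t+T,x)=n_\e(t,x).
\end{array}
\right.
\end{equation}
The unknown $n_\e$ is the density of the population in the trait space, and $a$ is the growth rate. The total size $\rho_\e$ accounts for competition, and $\e$ measures the effect of mutations.

The description of such limits by constrained Hamilton--Jacobi equations goes back to \cite{DJMP,PB,BMP}. Periodic environments were treated, in another scaling, in \cite{MPS}. The limit $\e\to0$ in \eqref{model} is the main theorem of Figueroa Iglesias and Mirrahimi \cite[Theorem 4]{FM}, who extended their method to shifting environments in \cite{FM2}. For the small diffusion limit of the associated principal eigenvalue in bounded domains, see \cite{HMP} and, without periodicity, \cite{LLW}.

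The proof in \cite{FM} is the only one we are aware of. It first bounds $\rho_\e$ through the principal eigenvalue. It then controls the Hopf--Cole transform by four separate arguments: an upper bound and a lower bound, both relying on a Harnack inequality from \cite{Huska}, a Bernstein estimate for the gradient, and a barrier argument for the oscillations in time. The limit equation is obtained with perturbed test functions, and the uniqueness of its solution is quoted from \cite{Lions}. Our purpose is to show that most of this machinery can be dispensed with.

\subsection{Assumptions}

A bar denotes the average over a period, so that $\overline a(x)=\frac1T\int_0^Ta(t,x)\,dt$. We suppose that $a$ is measurable and that
\begin{equation}\tag{H1}\label{H1}
a(t+T,x)=a(t,x),\qquad |a(t,x)|\le d_0,\qquad a(t,\cdot)\ \text{is continuous for every }t.
\end{equation}
In particular $\overline a$ is continuous. We require that
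\begin{equation}\tag{H2}\label{H2}
\overline a\ \text{attains its maximum at exactly one point }x_m,\quad\text{and}\quad \overline a(x_m)>0.
\end{equation}
Let $B_R$ be the ball of radius $R$ centered at $0$. Let $(\lambda_{\e,R},p_{\e,R})$ be the principal eigenpair (see \cite{Hess,HPS}) of
\[
\partial_tp-\e^2\Delta p-ap=\lambda p\ \text{ in }\R\times B_R,\qquad p=0\ \text{ on }\R\times\partial B_R,\qquad p>0\ \text{ and $T$-periodic},
\]
and set $\lambda_\e=\lim_{R\to\infty}\lambda_{\e,R}$. The last assumption is that there are $\delta,R_0>0$ such that, for all small $\e$,
\begin{equation}\tag{H3}\label{H3}
a(t,x)+\lambda_\e\le-\delta\qquad\text{for } t\in\R,\ |x|\ge R_0.
\end{equation}
These are the hypotheses (H1), (H2) and (H5$_\sigma$) of \cite{FM}, without the $C^3$ regularity in $x$ assumed there. As in the proof given in \cite{FM}, $\delta$ and $R_0$ do not depend on $\e$.

A \emph{solution} of \eqref{model} is a positive, bounded, continuous and $T$-periodic function, with $\rho_\e$ bounded, which satisfies the equation in the sense of distributions. No bound uniform in $\e$ is assumed. The periodic solution studied in \cite{FM} is of this kind. Its existence, uniqueness and stability are a separate result \cite[Proposition 2]{FM}, which we neither use nor reprove.

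\subsection{Main result}

Define $u_\e$ by the Hopf--Cole transformation $n_\e=(2\pi\e)^{-d/2}e^{u_\e/\e}$, and let
\begin{equation}\label{varrho}
\widetilde\varrho(t)=\frac{\exp\big(\int_0^Ta(s,x_m)\,ds\big)-1}{\int_t^{t+T}\exp\big(\int_t^sa(\theta,x_m)\,d\theta\big)\,ds},
\qquad \overline\varrho=\frac1T\int_0^T\widetilde\varrho(t)\,dt .
\end{equation}
This is the positive periodic solution of the logistic equation $\widetilde\varrho\,'=\widetilde\varrho\,(a(t,x_m)-\widetilde\varrho)$.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H3} and, for each small $\e$, let $n_\e$ be a solution of \eqref{model}. The following holds as $\e\to0$.
\begin{itemize}
\item[(i)] $\|\rho_\e-\widetilde\varrho\|_{L^\infty}\to0$, and $n_\e(t,\cdot)\rightharpoonup\widetilde\varrho(t)\,\delta_{x_m}$ in the sense of measures. More precisely, for every bounded continuous $\varphi$, the integral $\int\varphi\, n_\e(t,\cdot)$ tends to $\widetilde\varrho(t)\varphi(x_m)$ uniformly in $t$.
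\item[(ii)] $u_\e(t,x)$ converges, uniformly in $t$ and locally uniformly in $x$, to a Lipschitz function $u(x)$, which is the unique viscosity solution of
\begin{equation}\label{HJ}
-|\nabla u|^2=\overline a(x)-\overline\varrho\quad\text{in }\R^d,\qquad \max_{\R^d}u=u(x_m)=0.
\end{equation}
If $d=1$, this solution is classical and
\begin{equation}\label{oneD}
u(x)=-\left|\int_{x_m}^x\sqrt{\overline\varrho-\overline a(y)}\,dy\right|.
\end{equation}
\end{itemize}
\end{theorem}

The sign convention is that of \cite{FM}. A continuous function $u$ is a viscosity solution of $-|\nabla u|^2=\overline a-\mu$ if, for every smooth $\phi$,
\begin{equation}\label{visc}
\begin{array}{ll}
|\nabla\phi(x)|^2\ge\mu-\overline a(x)&\text{whenever $u-\phi$ has a local maximum at $x$},\\[1mm]
|\nabla\phi(x)|^2\le\mu-\overline a(x)&\text{whenever $u-\phi$ has a local minimum at $x$}.
\end{array}
\end{equation}

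\subsection{Some heuristics and the plan of the paper}

Let $G_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$ and recall that
\begin{equation}\label{gauss}
\int_{\R^d}G_T(z)\,e^{q\cdot z}\,dz=e^{T|q|^2},\qquad q\in\R^d.
\end{equation}
During one period a trait moves only by $O(\e)$, so it feels the growth rate of its starting point. Since the density returns to its initial value, one expects
\[
n_\e(0,x)\approx e^{T(\overline a(x)-\overline\rho_\e)}\int_{\R^d}G_T(z)\,n_\e(0,x+\e z)\,dz .
\]
If $n_\e\approx e^{u/\e}$, then \eqref{gauss} turns this relation into $1=e^{T(\overline a-\overline\varrho+|\nabla u|^2)}$, which is \eqref{HJ}.

To justify this computation we need to compare the values of $n_\e$ at different points, and here periodicity is a help. A parabolic Harnack inequality requires a waiting time, and a periodic solution lets us choose it freely. Waiting for a time of order $1+|x-y|/\e$ gives at once
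\[
|u_\e(s,x)-u_\e(t,y)|\le L\,(\e+|x-y|)\qquad\text{for all }s,t,x,y,
\]
up to a term depending on time only, which we remove by normalizing the mass. This estimate replaces the Bernstein argument, the lower bound and the equicontinuity in time of \cite{FM}. The bounds on $\rho_\e$ are not needed in advance: they come out at the end.

The ingredients are classical. The comparison of Gaussians in Lemma \ref{harnack} is the one behind the Harnack inequality of Hadamard and Pini, in the sharp form of Li and Yau \cite{LY}. Harnack inequalities on balls of radius $\e$ appear in \cite{FM} and, as a step towards Lipschitz bounds in a stationary model, in \cite{LM}. A representation formula, that of Feynman and Kac, was used for the Cauchy problem in \cite{CH}. We pass to the limit as one does for integral mutation kernels \cite{BMP} or monotone schemes \cite{BS}. Uniqueness is proved with Kruzhkov's change of unknown and the doubling of variables (see \cite{BCD}). What we add is the way these tools are combined with periodicity.

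In Section \ref{sec:prelim} we normalize the density and bound its tails. Section \ref{sec:duhamel} contains the two key lemmas. Theorem \ref{main} is proved in Section \ref{sec:limit}.

\section{The normalized density}\label{sec:prelim}

Set $S_tg(x)=\int_{\R^d}G_t(z)\,g(x+\e z)\,dz$, so that $S_t=e^{t\e^2\Delta}$. We use two textbook facts on parabolic equations.
\begin{itemize}
\item \emph{Duhamel's formula.} If $v$ is bounded and continuous, and $\partial_tv-\e^2\Delta v=h$ is bounded, then $v(t)=S_tv(0)+\int_0^tS_{t-s}h(s)\,ds$ for $t>0$.
\item \emph{Comparison in a ball.} Two solutions of $\partial_tv-\e^2\Delta v=av$, continuous on $[0,\infty)\times\overline B_R$, are ordered if they are ordered on the parabolic boundary.
\end{itemize}

\subsection{The equations for $\rho_\e$ and $n_\e/\rho_\e$}

Define
\[
f_\e=\frac{n_\e}{\rho_\e},\qquad Q_\e(t)=\int_{\R^d}a(t,x)f_\e(t,x)\,dx,\qquad K=2d_0 .
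\]
Integrating Duhamel's formula for $n_\e$ with respect to $x$, we see that $\rho_\e$ is Lipschitz and that $\rho_\e'=\rho_\e(Q_\e-\rho_\e)$. We divide by $\rho_\e$ and integrate over a period to get
\begin{equation}\label{mean}
0<\overline\rho_\e=\overline Q_\e\le d_0 .
\end{equation}
Moreover $\frac{d}{ds}\big(\rho_\e(s)^{-1}e^{\int_t^sQ_\e}\big)=e^{\int_t^sQ_\e}$, and an integration over $[t,t+T]$ gives
\begin{equation}\label{rho}
\rho_\e(t)=\frac{\exp\big(\int_0^TQ_\e\big)-1}{\int_t^{t+T}\exp\big(\int_t^sQ_\e\big)\,ds}.
\end{equation}
The probability density $f_\e$ is $T$-periodic and solves
\begin{equation}\label{feq}
\partial_tf_\e-\e^2\Delta f_\e=(a-Q_\e)f_\e,\qquad\text{with}\quad |a-Q_\e|\le K .
\end{equation}

\subsection{A uniform bound on the tails}

The next lemma is the only place where \eqref{H3} enters. We write $R_1=R_0+1$.

\begin{lemma}\label{tails}
There is a constant $C$ such that, for all small $\e$ and all $t$,
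\[
a(t,x)\le\overline\rho_\e-\delta\quad\text{for }|x|\ge R_0,\qquad\text{and}\qquad \int_{|x|\ge R_1}f_\e(t,x)\,dx\le C\e^2 .
\]
\end{lemma}

\begin{proof}
Both $e^{-\lambda_{\e,R}t}p_{\e,R}$ and $e^{\int_0^t\rho_\e}n_\e$ solve $\partial_tv-\e^2\Delta v=av$ in $B_R$. Normalize $p_{\e,R}$ so that $p_{\e,R}(0,\cdot)\le n_\e(0,\cdot)$. By comparison and periodicity,
\[
e^{-\lambda_{\e,R}kT}p_{\e,R}(0,\cdot)\le e^{\overline\rho_\e kT}n_\e(0,\cdot)\qquad\text{for all }k\in\mathbb N .
\]
Hence $-\lambda_{\e,R}\le\overline\rho_\e$ for every $R$. So $-\lambda_\e\le\overline\rho_\e$, and the first claim follows from \eqref{H3}.

Let $0\le\chi\le1$ be smooth, equal to $0$ in $B_{R_0}$ and to $1$ outside $B_{R_1}$, and let $g(t)=\int\chi f_\e$. We test \eqref{feq} against $1-\chi$, and use $\int f_\e=1$ and $\int(a-Q_\e)f_\e=0$. With the first claim, this gives
\[
g'=\e^2\int f_\e\,\Delta\chi+\int\chi\,(a-Q_\e)f_\e\le\e^2\|\Delta\chi\|_{L^\infty}+(\overline\rho_\e-Q_\e-\delta)\,g .
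\]
By \eqref{mean}, $\overline\rho_\e-Q_\e$ has mean zero and is at most $K$. Gronwall's lemma yields
\[
g(t)=g(t+T)\le e^{-\delta T}g(t)+\e^2\|\Delta\chi\|_{L^\infty}Te^{KT},
\]
which is the second claim.
\end{proof}

\section{Two consequences of Duhamel's formula}\label{sec:duhamel}

Let $b=b(t)$ be any bounded measurable function. Duhamel's formula for $e^{-\int_0^tb}f_\e$ reads
\begin{equation}\label{D}
f_\e(t)=e^{\int_0^tb}\,S_tf_\e(0)+\int_0^te^{\int_s^tb}\,S_{t-s}\Big[\big(a(s,\cdot)-Q_\e(s)-b(s)\big)f_\e(s)\Big]\,ds .
\end{equation}
We use it first with $b=\pm K$, and then with $b(t)=a(t,x_0)-Q_\e(t)$.

\subsection{A regularity estimate}

For $b=\pm K$ the last term of \eqref{D} has a sign, so that
\begin{equation}\label{sandwich}
e^{-Kt}S_tf_\e(0)\le f_\e(t)\le e^{Kt}S_tf_\e(0),\qquad t>0 .
\end{equation}

\begin{lemma}\label{harnack}
There is a constant $L$, depending only on $d$, $d_0$ and $T$, such that
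\[
f_\e(s,x)\le e^{L(1+|x-y|/\e)}\,f_\e(t,y)\qquad\text{for all }s,t\in\R,\ x,y\in\R^d .
\]
\end{lemma}

\begin{proof}
Let $h=(x-y)/\e$. Shifting $s$ and $t$ by multiples of $T$, we may assume that
\[
T\le s\le2T,\qquad |h|<\tau:=t-s\le|h|+T .
\]
The Cauchy--Schwarz inequality gives $\frac{|z+h|^2}{t}\le\frac{|z|^2}{s}+\frac{|h|^2}{\tau}$, and therefore
\[
G_s(z)\le(t/s)^{d/2}\,e^{|h|^2/(4\tau)}\,G_t(z+h).
\]
We multiply by $f_\e(0,x+\e z)=f_\e(0,y+\e(z+h))$ and integrate in $z$. Using \eqref{sandwich} on both sides, we find
\[
\ln\frac{f_\e(s,x)}{f_\e(t,y)}\le K(s+t)+\frac d2\ln\frac ts+\frac{|h|^2}{4\tau}\le K(4T+\tau)+\frac{d\,\tau}{2T}+\frac{|h|}4 .
\]
Since $\tau\le|h|+T$, the right-hand side is at most $L(1+|h|)$.
\end{proof}

\subsection{The balance over one period}

\begin{lemma}\label{balance}
Let $x_\e\to x_0$ and $F_\e(z)=f_\e(0,x_\e+\e z)/f_\e(0,x_\e)$. Then, as $\e\to0$,
\[
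\int_{\R^d}G_T(z)F_\e(z)\,dz=e^{T(\overline\rho_\e-\overline a(x_0))}+o(1).
\]
\end{lemma}

\begin{proof}
Take $b(t)=a(t,x_0)-Q_\e(t)$. Then $|b|\le K$ and, by \eqref{mean}, $\int_0^Tb=T(\overline a(x_0)-\overline\rho_\e)$. We evaluate \eqref{D} at $(T,x_\e)$, divide by $f_\e(T,x_\e)=f_\e(0,x_\e)$, and bound the last term with Lemma \ref{harnack}:
\[
\Big|1-e^{T(\overline a(x_0)-\overline\rho_\e)}\!\int G_TF_\e\Big|
\le e^{KT}\int_0^T\!\!\int_{\R^d}G_{T-s}(z)\,e^{L(1+|z|)}\,\big|a(s,x_\e+\e z)-a(s,x_0)\big|\,dz\,ds .
\]
The weight $G_{T-s}(z)e^{L|z|}$ is integrable on $(0,T)\times\R^d$. The right-hand side thus tends to $0$ by \eqref{H1} and dominated convergence. Since $\overline\rho_\e$ is bounded, the lemma follows.
\end{proof}

\section{Asymptotic behavior of $u_\e$ and $n_\e$}\label{sec:limit}

We now prove Theorem \ref{main}. We work with $w_\e(x)=\e\ln f_\e(0,x)$, and return to $u_\e$ in Step 5.

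\medskip\noindent
\textbf{Step 1 (Compactness).} Lemma \ref{harnack} gives
\begin{equation}\label{lip}
|\e\ln f_\e(t,x)-w_\e(y)|\le L\,(\e+|x-y|)\qquad\text{for all }t,x,y .
\end{equation}
In particular, $w_\e$ is within $L\e$ of the $L$-Lipschitz function $x\mapsto\inf_y\{w_\e(y)+L|x-y|\}$. By \eqref{sandwich} at $t=T$, we have $f_\e(0,\cdot)\le e^{KT}(4\pi\e^2T)^{-d/2}$. By Lemma \ref{tails}, $\int_{B_{R_1}}f_\e(0,\cdot)\ge\frac12$ for small $\e$. Consequently
\[
-\e\ln(2|B_{R_1}|)\le\max_{\overline B_{R_1}}w_\e\le\sup_{\R^d}w_\e\le\e\ln\big(e^{KT}(4\pi\e^2T)^{-d/2}\big),
\]
and both bounds tend to $0$. By the Arzel\`a--Ascoli theorem and \eqref{mean}, every sequence $\e\to0$ has a subsequence along which
\[
\overline\rho_\e\to\mu,\qquad w_\e\to u\ \text{ locally uniformly},
\]
where $u$ is $L$-Lipschitz and attains its maximum, equal to $0$. We fix such a subsequence in Steps 2 and 3.

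\medskip\noindent
\textbf{Step 2 (The limit equation).} We show that $u$ satisfies \eqref{visc}. Let $u-\phi$ have a local maximum at $x_0$. Adding $|x-x_0|^2$ to $\phi$, we may assume that it is strict. Then the maximum of $w_\e-\phi$ over a fixed small closed ball around $x_0$ is attained at a point $x_\e\to x_0$. For each fixed $z$ and small $\e$,
\[
F_\e(z)=\exp\frac{w_\e(x_\e+\e z)-w_\e(x_\e)}{\e}\le\exp\frac{\phi(x_\e+\e z)-\phi(x_\e)}{\e}\longrightarrow e^{\nabla\phi(x_0)\cdot z}.
\]
Also $0<F_\e(z)\le e^{L(1+|z|)}$ by Lemma \ref{harnack}. Hence Lemma \ref{balance}, Fatou's lemma and \eqref{gauss} give
\[
e^{T(\mu-\overline a(x_0))}=\lim_{\e\to0}\int G_TF_\e\le\int G_T(z)\,e^{\nabla\phi(x_0)\cdot z}\,dz=e^{T|\nabla\phi(x_0)|^2}.
\]
This is the first line of \eqref{visc}. At a local minimum, the inequalities in the last two displays are reversed, and we obtain the second line.

\medskip\noindent
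\textbf{Step 3 (Identification of $\mu$ and of the maximum point).} Since $u$ is $L$-Lipschitz, $u+k|\cdot-x_m|^2$ has a minimum point $y_k$, and $|y_k-x_m|\le L/k$. The second line of \eqref{visc} gives $\mu\ge\overline a(y_k)$. Letting $k\to\infty$, we get $\mu\ge\overline a(x_m)$. If $x$ is a maximum point of $u$, the first line with $\phi=0$ gives $\overline a(x)\ge\mu$. By \eqref{H2}, we conclude that
\begin{equation}\label{ident}
\mu=\overline a(x_m),\qquad u(x_m)=0,\qquad u<0\ \text{ in }\R^d\setminus\{x_m\}.
\end{equation}
Set $V=\overline a(x_m)-\overline a$. This function is continuous, nonnegative and vanishes only at $x_m$. The first claim of Lemma \ref{tails} gives, in the limit, $V\ge\delta$ outside $B_{R_0}$. Therefore
\begin{equation}\label{well}
V(x_j)\to0\quad\Longrightarrow\quad x_j\to x_m .
\end{equation}

\medskip\noindent
\textbf{Step 4 (Uniqueness).} Let $u_1,u_2$ be two viscosity solutions of $-|\nabla u|^2=-V$ with $\max u_i=u_i(x_m)=0$, and let $U_i=e^{u_i}\in(0,1]$. If a smooth function $\psi$ touches $U_i$ at a point, then $\ln\psi$ touches $u_i$ there from the same side. So \eqref{visc} gives $|\nabla\psi|\ge\sqrt V\,U_i$ at local maxima of $U_i-\psi$, and $|\nabla\psi|\le\sqrt V\,U_i$ at local minima.

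Suppose that $U_1-U_2$ takes a value $2\gamma>0$. For small $\alpha>0$ and any $k>0$, the function
\[
U_1(x)-U_2(y)-k|x-y|^2-\alpha^2|x|^2
\]
has a maximum, which is at least $\gamma$. At a maximum point $(x,y)$ we thus have $U_1(x)-U_2(y)\ge\gamma$, $k|x-y|^2\le1$ and $\alpha|x|\le1$. The two inequalities above yield
\[
\sqrt{V(x)}\,U_1(x)\le2k|x-y|+2\alpha\le\sqrt{V(y)}\,U_2(y)+2\alpha .
\]
As $k\to\infty$ along a subsequence, $x$ and $y$ tend to a common point $x_\alpha$, at which
\[
(U_1-U_2)(x_\alpha)\ge\gamma,\qquad \gamma\sqrt{V(x_\alpha)}\le2\alpha .
\]
By \eqref{well}, $x_\alpha\to x_m$ as $\alpha\to0$. This contradicts $U_1(x_m)=U_2(x_m)$. Hence $u_1\le u_2$, and $u_1=u_2$ by symmetry.

The limits in Step 1 are therefore independent of the subsequence. As $\e\to0$, we have $\overline\rho_\e\to\overline a(x_m)$ and $w_\e\to u$ locally uniformly.

\medskip\noindent
\textbf{Step 5 (Convergence of $n_\e$, $\rho_\e$ and $u_\e$).} By \eqref{lip}, $\e\ln f_\e\to u$ uniformly in $t$ and locally uniformly in $x$. Fix $\zeta>0$. By \eqref{ident}, $f_\e\to0$ uniformly on $\R\times\{|x|\le R_1,\ |x-x_m|\ge\zeta\}$. Together with Lemma \ref{tails}, this gives
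\[
\sup_{t\in\R}\int_{|x-x_m|\ge\zeta}f_\e(t,x)\,dx\longrightarrow0 .
\]
Since $\int f_\e=1$, it follows that $\int\varphi f_\e(t,\cdot)\to\varphi(x_m)$, uniformly in $t$, for every bounded continuous $\varphi$.

Taking $\varphi=a(t,\cdot)$, we find $Q_\e(t)\to a(t,x_m)$ for each $t$. As $|Q_\e|\le d_0$, the convergence also holds in $L^1(0,T)$. Comparing \eqref{rho} with \eqref{varrho}, whose denominators are at least $Te^{-d_0T}$, we obtain $\rho_\e\to\widetilde\varrho$ uniformly. Since $n_\e=\rho_\e f_\e$, statement (i) is proved.

In particular $\overline\varrho=\lim\overline\rho_\e=\overline a(x_m)$, so the problem solved in Steps 2--4 is \eqref{HJ}. By \eqref{H2}, $\widetilde\varrho$ lies between two positive constants. Hence
\[
u_\e=\e\ln f_\e+\e\ln\big((2\pi\e)^{d/2}\rho_\e\big)\longrightarrow u,
\]
uniformly in $t$ and locally uniformly in $x$.

Finally let $d=1$. The function \eqref{oneD} has derivative $-\operatorname{sgn}(x-x_m)\sqrt{V(x)}$, which is continuous because $V(x_m)=0$. It is thus a classical solution of \eqref{HJ}, hence a viscosity solution, and it equals $u$ by Step 4. This proves (ii). \qed

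\end{document}
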